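\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\twsp}{\widetilde{W}^{s,p}(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global bifurcation without degree theory]{Global bifurcation for the fractional $p$-Laplacian\\ without degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Del Pezzo and Quaas on global bifurcation from the first eigenvalue for
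\[
(-\Delta)^s_pu=\lambda|u|^{p-2}u+f(x,u,\lambda)\quad\text{in }\Omega,
\qquad u=0\quad\text{in }\R^n\setminus\Omega .
\]
It combines Picone's inequality with Schauder's fixed point theorem, applied to an explicit map of the pair $(\lambda,u)$. No degree is computed, and the first eigenvalue enters only through its definition as an infimum. The conclusion is stronger than Rabinowitz's alternative: there are always an unbounded branch of positive solutions and an unbounded branch of negative solutions. The existence result that accompanies the original theorem follows as an application.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global bifurcation for the fractional $p$-Laplacian
\[
(-\Delta)^s_pu(x)=2\K(1-s)\,\mathrm{P.V.}\int_{\R^n}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .
\]
We keep the normalization of \cite{DQ}, although the value of the constant $\K>0$ plays no role here. Given a bounded domain $\Omega\subset\R^n$, we look for connected sets of solutions of
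\begin{equation}\label{eq:P}
\begin{cases}
(-\Delta)^s_pu=\lambda|u|^{p-2}u+f(x,u,\lambda)&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
that leave the line $u=0$ at the first Dirichlet eigenvalue $\lambda_1=\lambda_1(s,p)$ of the operator.

\medskip

Results of this kind go back to Rabinowitz \cite{Ra} and, for the $p$-Laplacian, to del Pino and Man\'asevich \cite{dPM}. For \eqref{eq:P}, Del Pezzo and Quaas \cite[Theorem 1.1]{DQ} showed that a branch starts at $(\lambda_1,0)$ and either is unbounded or returns to $u=0$ at a higher eigenvalue. They prove that the Leray--Schauder index of the trivial solution jumps from $1$ to $-1$, by deforming $s$ to $1$ and invoking \cite{dPM}. This requires the continuity in $s$ of the resolvent and of $\lambda_1$, up to $s=1$, and a spectral gap that is locally uniform in $s$.

\medskip

Ho and Sim \cite{HS}, who allow singular weights, avoid the deformation by using the index argument of \cite{DKN}; see \cite{FI,Ia} for related degree computations. Their proof still rests on the simplicity and isolation of $\lambda_1$. These depend in turn on $L^\infty$ bounds for eigenfunctions and on a minimum principle derived from the logarithmic lemma of \cite{DKP}. In both \cite{DQ} and \cite{HS}, Rabinowitz's degree argument then turns the jump of the index into a branch.

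\medskip

The proof below needs none of these results. Its only topological tool is Schauder's fixed point theorem. We surround $(\lambda_1,0)$ by the zero set of an arbitrary continuous function $d$ and write down a map, formula \eqref{eq:Phi}, whose fixed points accumulate at a positive solution on which $d$ vanishes. Thus the positive solutions cross every barrier between $(\lambda_1,0)$ and infinity, and so they contain an unbounded connected set. The one fact about the equation that goes beyond compactness and energy estimates is that the eigenvalue problem has no non-trivial non-negative supersolution when $\lambda>\lambda_1$. It is proved with a single test function.

\medskip

Several ingredients have a history. Branches of positive solutions were obtained by degree theory in cones by Dancer \cite{Da}. Truncating the non-linearity and adding a positive forcing term for $\lambda>\lambda_1$ is the device of Ambrosetti and Hess \cite{AH}, who use it to compute an index; see \cite{AGP} for the $p$-Laplacian and \cite{Ia} for a fractional version. Updating the parameter by a separating function, so that a fixed point theorem replaces the degree, is the idea behind Solan and Solan's proof \cite{SS} of Browder's continuation theorem. The use of Picone's inequality follows \cite{AlH,Am,BF}, with the test function of \cite{DKP}. The last step is a form of the classical argument with irreducible continua; see \cite{Al}. What we add is the map \eqref{eq:Phi}, which performs the continuation while keeping away from the trivial solutions, and the observation that the remainder in Picone's inequality already gives the strong minimum principle. A different proof of bifurcation without the Leray--Schauder degree, based on a linearization and on homology, was recently given in \cite{SW}.

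\medskip

Let $p_s^\star=np/(n-sp)$ if $sp<n$ and $p_s^\star=\infty$ otherwise. Our hypotheses on $f\colon\Omega\times\R\times\R\to\R$ are the following.
\begin{enumerate}
\item[(f1)] $f$ is a Carath\'eodory function: it is measurable in $x$, continuous in $(t,\lambda)$ for a.e.\ $x$, and essentially bounded when $(t,\lambda)$ ranges over a bounded set.
\item[(f2)] $f(x,t,\lambda)=o(|t|^{p-1})$ as $t\to0$.
\item[(f3)] $f(x,t,\lambda)=o(|t|^{q-1})$ as $|t|\to\infty$, for some $q\in(1,p_s^\star)$.
\end{enumerate}
Both limits are uniform for a.e.\ $x\in\Omega$ and for $\lambda$ in bounded sets. These are the hypotheses of \cite{DQ}. The continuity in $\lambda$ and the local bound in (f1) are left implicit there, and Remark \ref{re:hyp} shows that the theorem is false if either is dropped.

\medskip

We can now state the main result. The space $\twsp$ and weak solutions are defined in Section \ref{sec:pre}.

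\begin{teo}\label{teo:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $0<s<1$ and $1<p<\infty$, and assume \textup{(f1)--(f3)}. There are unbounded connected sets $\CC^+,\CC^-\subset\R\times\twsp$ of weak solutions of \eqref{eq:P}, both having $(\lambda_1,0)$ in their closure, such that $\pm u>0$ a.e.\ in $\Omega$ for all $(\lambda,u)\in\CC^\pm$.

In particular, $(\lambda_1,0)$ is a bifurcation point of \eqref{eq:P}, and it lies in the closure of an unbounded connected component of the set of non-trivial weak solutions.
\end{teo}

This contains \cite[Theorem 1.1]{DQ} and shows that the first alternative there always occurs. In \cite{DQ} that is established only for the non-linearities arising from the problem
\begin{equation}\label{eq:D}
\begin{cases}
(-\Delta)^s_pu=g(u)&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega .
\end{cases}
\end{equation}
As an application we recover the existence theorem \cite[Theorem 1.2]{DQ} for this problem.

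\begin{teo}\label{teo:app}
Let $\Omega$, $s$, $p$ be as above. Let $g\colon\R\to\R$ be continuous, with $g(t)/(|t|^{p-2}t)$ bounded on $\R\setminus\{0\}$ and
\[
\underline\lambda:=\lim_{t\to0}\frac{g(t)}{|t|^{p-2}t}<\lambda_1<
\liminf_{|t|\to\infty}\frac{g(t)}{|t|^{p-2}t}.
\]
Then \eqref{eq:D} has a positive and a negative weak solution.
\end{teo}

Section \ref{sec:pre} fixes the notation and states the two theorems that we quote, beyond textbook measure theory and functional analysis. Section \ref{sec:dir} treats the Dirichlet problem, and Section \ref{sec:eig} treats supersolutions of the eigenvalue problem. Theorem \ref{teo:main} is proved in Section \ref{sec:bif} and Theorem \ref{teo:app} in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Fractional Sobolev spaces}
We write $t_\pm=\max\{\pm t,0\}$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and
\[
Du(x,y)=u(x)-u(y),\qquad d\nu=\K(1-s)\frac{dx\,dy}{|x-y|^{n+sp}} .
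\]
The space $X=\twsp$ consists of the functions $u\in L^p(\R^n)$ that vanish a.e.\ outside $\Omega$ and satisfy
\[
\|u\|^p:=\int_{\R^{2n}}|Du|^p\,d\nu<\infty .
\]
Restricting the integral to $x\in\Omega$ and $|x-y|>\diam\Omega$, where $Du=u(x)$, shows that
\begin{equation}\label{eq:l1}
\lambda_1:=\inf_{u\in X\setminus\{0\}}\frac{\|u\|^p}{\|u\|_p^p}>0 .
\end{equation}
Hence $\|\cdot\|$ is equivalent on $X$ to the norm of $W^{s,p}(\R^n)$, and $X$ is a Banach space. Since $D$ embeds it isometrically in $L^p(\nu)$, it is uniformly convex and reflexive. We use the standard embedding theorem; see \cite[Theorem 4.58]{DD} or \cite{DPV}.

\begin{teo}\label{teo:emb}
For $1\le r<p_s^\star$, the space $X$ is compactly embedded in $L^r(\Omega)$.
\end{teo}

For such $r$, functions in $L^{r'}(\Omega)$, and in particular constants, are regarded as elements of the dual space $X^*$, acting by integration over $\Omega$. The weak form of $(-\Delta)_p^s$ is the odd, $(p-1)$-homogeneous operator
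\[
A\colon X\to X^*,\qquad
\langle Au,v\rangle=\int_{\R^{2n}}|Du|^{p-2}Du\,Dv\,d\nu .
\]
A pair $(\lambda,u)\in\R\times X$ is a \emph{weak solution} of \eqref{eq:P} if $Au=\lambda|u|^{p-2}u+f(\cdot,u,\lambda)$ in $X^*$. It is \emph{non-trivial} if $u\ne0$. A \emph{bifurcation point} is a limit $(\lambda,0)$ of non-trivial weak solutions.

\subsection{Compact maps}
We use Schauder's theorem in the following form; see \cite[Corollary 11.2]{GT}.

\begin{teo}\label{teo:sch}
A continuous map of a Banach space into itself with relatively compact range has a fixed point.
\end{teo}

Increasing $q$ if necessary, we assume that $p<q<p_s^\star$. By (f1)--(f3), for all $\eps,R>0$ there is $C_{\eps,R}$ such that
\begin{equation}\label{eq:growth}
|f(x,t,\lambda)|\le\eps|t|^{p-1}+C_{\eps,R}|t|^{q-1}
\qquad\text{for a.e.\ $x$, all $t\in\R$ and $|\lambda|\le R$.}
\end{equation}
In particular $f(x,0,\lambda)=0$. We work with the truncated right-hand side
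\[
N(\lambda,u)=\lambda u_+^{p-1}+f(\cdot,u_+,\lambda).
\]

\begin{lem}\label{lem:N}
The map $N\colon\R\times X\to X^*$ is continuous and sends bounded sets to relatively compact sets. Moreover, $N(\lambda,u)=\lambda u_+^{p-1}+o(\|u\|^{p-1})$ in $X^*$ as $u\to0$, uniformly for bounded $\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:growth} and dominated convergence, $N$ is continuous from $\R\times L^q(\Omega)$ to $L^{q'}(\Omega)$. The first assertion now follows from Theorem \ref{teo:emb}. For $|\lambda|\le R$, \eqref{eq:growth} and H\"older's inequality give
\[
\|f(\cdot,u_+,\lambda)\|_{X^*}\le C\big(\eps\|u\|^{p-1}+C_{\eps,R}\|u\|^{q-1}\big)
\]
with $C$ independent of $\eps$. Since $q>p$, this is the second assertion.
\end{proof}

\section{The Dirichlet problem}\label{sec:dir}

The two facts in this section are standard; we include their proofs for completeness.

\begin{lem}\label{lem:A}
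The operator $A$ is bijective, $\|Au\|_{X^*}=\|u\|^{p-1}$, and $A^{-1}\colon X^*\to X$ is continuous.
\end{lem}

\begin{proof}
The norm identity follows from H\"older's inequality and $\langle Au,u\rangle=\|u\|^p$. The solutions of $Au=w$ are the critical points of $\frac1p\|u\|^p-\langle w,u\rangle$. This functional is continuous, coercive and strictly convex on a reflexive space, so it has exactly one critical point, its minimizer.

Suppose that $Au_k\to Au$. Then $\|u_k\|\to\|u\|$, and we may assume that $u\neq0$. Since
\[
\|u\|^{p-1}\|u_k+u\|\ge\langle Au,u_k+u\rangle
=\|u_k\|^p+\|u\|^p+\langle Au-Au_k,u_k\rangle\longrightarrow2\|u\|^p,
\]
we get $\|u_k+u\|\to2\|u\|$. Uniform convexity yields $u_k\to u$.
\end{proof}

\begin{lem}\label{lem:sign}
If $Au=\theta N(\lambda,u)+c$ for some constants $\theta,c\ge0$, then $u\ge0$. In particular, every solution of $Au=N(\lambda,u)$ is a weak solution of \eqref{eq:P}.
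\end{lem}

\begin{proof}
The function $t\mapsto t_-$ is non-increasing and $1$-Lipschitz. Hence $u_-\in X$ and $|Du_-|^p\le-|Du|^{p-2}Du\,Du_-$. As $N(\lambda,u)$ vanishes where $u\le0$,
\[
\|u_-\|^p\le-\langle Au,u_-\rangle=-c\int_\Omega u_-\,dx\le0 . \qedhere
\]
\end{proof}

\section{The eigenvalue problem with weight}\label{sec:eig}

For $v\in X$ and $w\in L^1(\Omega)$, we write $Av\ge w$ if $\langle Av,\psi\rangle\ge\int_\Omega w\psi\,dx$ for all bounded non-negative $\psi\in X$.

\begin{lem}\label{lem:picone}
Let $v\in X\setminus\{0\}$ be non-negative, and suppose that $Av\ge hv^{p-1}$, where $h$ and $hv^{p-1}$ belong to $L^1(\Omega)$. Then $v>0$ a.e.\ in $\Omega$. If $h$ is a constant, then $h\le\lambda_1$.
\end{lem}

\begin{proof}
Fix a bounded non-negative $\phi\in X$. For $\eps>0$ put
\[
\psi=\frac{\phi^p}{(v+\eps)^{p-1}},\qquad
L_\eps=|D\phi|^p-|Dv|^{p-2}Dv\,D\psi .
\]
The function $(a,t)\mapsto a^p(t+\eps)^{1-p}$ is bounded and Lipschitz on $[0,\|\phi\|_\infty]\times[0,\infty)$, so $\psi$ is a bounded element of $X$.

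We have $L_\eps\ge0$; this is Picone's inequality. Indeed, by symmetry it suffices to consider points where $\delta=Dv(x,y)>0$. With $b=v(y)+\eps$, H\"older's inequality in $\R^2$ gives
\[
\psi(x)\le\frac{(\phi(y)+|D\phi|)^p}{(b+\delta)^{p-1}}
\le\frac{\phi(y)^p}{b^{p-1}}+\frac{|D\phi|^p}{\delta^{p-1}}
=\psi(y)+\frac{|D\phi|^p}{\delta^{p-1}} .
\]

Testing $Av\ge hv^{p-1}$ with $\psi$, we obtain
\begin{equation}\label{eq:picone}
\int_{\R^{2n}}L_\eps\,d\nu+\int_\Omega h\Big(\frac{v}{v+\eps}\Big)^{p-1}\phi^p\,dx\le\|\phi\|^p .
\end{equation}
Thus $\int L_\eps\,d\nu$ stays bounded as $\eps\to0$. On the other hand, if $v(x)>0$, $v(y)=0$ and $\phi(y)>0$, then
\[
L_\eps(x,y)\ge\Big(\frac{v(x)}{\eps}\Big)^{p-1}\phi(y)^p-\phi(x)^p\longrightarrow\infty .
\]
By Fatou's lemma, $\{v>0\}\times\{v=0<\phi\}$ is a null set. Its first factor has positive measure, so the second is null. The choice $\phi=\dist(\cdot,\R^n\setminus\Omega)$, which is Lipschitz and therefore in $X$, shows that $v>0$ a.e.\ in $\Omega$.

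If $h$ is constant, we drop the first term of \eqref{eq:picone} and let $\eps\to0$ to get $h\|\phi\|_p^p\le\|\phi\|^p$. Given $u\in X$, take $\phi=\min\{|u|,m\}$, for which $\|\phi\|\le\|u\|$, and let $m\to\infty$. Then $h\|u\|_p^p\le\|u\|^p$, so $h\le\lambda_1$.
\end{proof}

It follows that small solutions can occur only near $\lambda_1$. One half of this statement survives if the right-hand side is damped, and the other half if it is forced.

\begin{lem}\label{lem:small}
Let $(\mu_k,u_k)\to(\mu,0)$ in $\R\times X$, with $u_k\ne0$.
\begin{enumerate}
\item[(a)] If $Au_k=\theta_kN(\mu_k,u_k)$ with constants $\theta_k\in[0,1]$, then $\mu\ge\lambda_1$.
\item[(b)] If $Au_k=N(\mu_k,u_k)+c_k$ with constants $c_k\ge0$, then $\mu\le\lambda_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $v_k=u_k/\|u_k\|$. In both cases $v_k\ge0$, by Lemma \ref{lem:sign}.

(a) Lemma \ref{lem:N} and \eqref{eq:l1} give
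\[
1=\langle Av_k,v_k\rangle=\theta_k\mu_k\|v_k\|_p^p+o(1)\le\frac{(\mu_k)_+}{\lambda_1}+o(1).
\]

(b) By Lemma \ref{lem:N},
\[
Av_k=\mu_kv_k^{p-1}+\gamma_k+o(1)\quad\text{in }X^*,\qquad\text{where }\gamma_k=c_k\|u_k\|^{1-p}\ge0 .
\]
The constants $\gamma_k$ are bounded, because all the other terms are bounded in $X^*$. Along a subsequence, $\gamma_k\to\gamma\ge0$ and $v_k\to v\ge0$ in $L^p(\Omega)$, so that $Av_k\to\mu v^{p-1}+\gamma$ in $X^*$. By Lemma \ref{lem:A}, $v_k\to v$ in $X$ and $Av=\mu v^{p-1}+\gamma$. Hence $\|v\|=1$, and Lemma \ref{lem:picone} gives $\mu\le\lambda_1$.
\end{proof}

\section{Bifurcation}\label{sec:bif}

Let $E=\R\times X$, with norm $|\lambda|+\|u\|$, let $P=(\lambda_1,0)$, and set
\[
\Sol=\{(\lambda,u)\in E\colon u\ne0,\ Au=N(\lambda,u)\}\cup\{P\}.
\]

\begin{lem}\label{lem:S}
The set $\Sol$ is closed, and its bounded closed subsets are compact.
\end{lem}

\begin{proof}
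By Lemmas \ref{lem:N} and \ref{lem:A}, the set of all solutions of $u=A^{-1}N(\lambda,u)$ has both properties. By Lemma \ref{lem:small}, with $\theta_k=1$ and $c_k=0$, the only point $(\mu,0)$ in the closure of $\Sol$ is $P$.
\end{proof}

We call a continuous function $d\colon E\to[-1,1]$ a \emph{barrier} if $d(P)>0$ and $d=-1$ outside a bounded set. The next proposition is the heart of the proof.

\begin{pro}\label{pro:key}
Every barrier vanishes at some point of $\Sol$.
\end{pro}

\begin{proof}
Let $d$ be a barrier. For $z\in E$ and $k\in\N$ define
\begin{equation}\label{eq:Phi}
\begin{aligned}
T(z)&=A^{-1}\big((1-d(z)_-)\,N(z)+d(z)_+\big),\\
\Phi_k(z)&=\big(\lambda_1+k\,\|T(z)\|\,d(z),\ T(z)\big).
\end{aligned}
\end{equation}
Thus the equation is forced where $d>0$, damped where $d<0$, and unchanged where $d=0$. The map $T$ vanishes outside the bounded set $\{d>-1\}$. By Lemmas \ref{lem:N} and \ref{lem:A}, it is continuous and has relatively compact range. The same is then true of $\Phi_k\colon E\to E$, which has a fixed point $z_k=(\mu_k,u_k)$ by Theorem \ref{teo:sch}. That is,
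\begin{equation}\label{eq:fix}
u_k=T(z_k),\qquad \mu_k-\lambda_1=k\,\|u_k\|\,d(z_k).
\end{equation}

Note that $T(P)\ne0$, since $N(P)=0$ and $d(P)>0$. If $u_k$ were $0$, then \eqref{eq:fix} would give $z_k=P$ and $T(P)=0$. Hence $u_k\ne0$. It follows that $z_k$ lies in the bounded set $\{d>-1\}$, and that $d(z_k)$ has the same sign as $\mu_k-\lambda_1$.

Since $u_k$ lies in the range of $T$, a subsequence of $(z_k)$ converges to some $z=(\mu,u)$. Dividing the second equation in \eqref{eq:fix} by $k$ and passing to the limit, we find
\[
u=T(z),\qquad \|u\|\,d(z)=0 .
\]
Suppose that $u=0$. Then $\mu\ne\lambda_1$, again because $T(P)\neq0$.
\begin{itemize}
\item If $\mu<\lambda_1$, then for large $k$ we have $d(z_k)<0$ and $Au_k=(1+d(z_k))N(z_k)$. This contradicts Lemma \ref{lem:small}(a).
\item If $\mu>\lambda_1$, then for large $k$ we have $d(z_k)>0$ and $Au_k=N(z_k)+d(z_k)$. This contradicts Lemma \ref{lem:small}(b).
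\end{itemize}
Therefore $u\ne0$. Consequently $d(z)=0$ and $Au=N(z)$, so $z\in\Sol$.
\end{proof}

What remains is point-set topology.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Consider the closed subsets of $\Sol$ on which every barrier has a zero. By Lemma \ref{lem:S} and Proposition \ref{pro:key}, $\Sol$ is one of them. The intersection of a chain of such sets is another, because $\Sol\cap\{d=0\}$ is compact for each barrier $d$. By Zorn's lemma there is a minimal one, $K$.

If $Z$ is a compact set containing $P$ and $r>0$, then $\max\{1-\dist(\cdot,Z)/r,\,-1\}$ is a barrier. Hence
\begin{equation}\label{eq:dist}
K\text{ contains a point at distance exactly $r$ from }Z .
\end{equation}
Taking $Z=\{P\}$, we see that $\CC^+:=K\setminus\{P\}$ is unbounded and has $P$ in its closure. In particular $P\in K$.

Suppose that $\CC^+$ is the union of two disjoint, non-empty, relatively open sets $U_1$ and $U_2$. Then $K_i=K\setminus U_i$, $i=1,2$, are proper closed subsets of $K$, with $K_1\cup K_2=K$ and $K_1\cap K_2=\{P\}$. By minimality there are barriers $d_i$ with no zero on $K_i$. Put
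\[
Z=\bigcup_{i=1,2}\big(K_i\cap\{d_i\ge0\}\big),\qquad
Y=\bigcup_{i=1,2}\big(K_i\cap\{d_i\le0\}\big).
\]
Then $Z$ is compact, $Y$ is closed, and $K=Z\cup Y$. These sets are disjoint, since $P\in Z\setminus Y$ and every other point of $K$ belongs to only one $K_i$. So \eqref{eq:dist} fails for $0<r<\dist(Z,Y)$. This contradiction shows that $\CC^+$ is connected.

By Lemma \ref{lem:sign}, each $(\lambda,u)\in\CC^+$ is a non-trivial weak solution of \eqref{eq:P} with $u\ge0$. Hence $P$ is a bifurcation point, and the component of the set of non-trivial weak solutions that contains $\CC^+$ is unbounded and has $P$ in its closure.

Finally, by \eqref{eq:growth} such a solution satisfies $Au=hu^{p-1}$ with $|h|\le C(1+u^{q-p})$. Both $h$ and $hu^{p-1}$ are integrable, so $u>0$ a.e.\ in $\Omega$ by Lemma \ref{lem:picone}. To obtain $\CC^-$, apply what has been proved to $-f(x,-t,\lambda)$ and replace $u$ by $-u$.
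\end{proof}

\begin{re}\label{re:hyp}
Apart from the strict positivity of the solutions, the proof uses $f$ only through Lemma \ref{lem:N} and the identity $f(x,0,\lambda)=0$. The degree argument of \cite{DQ} needs the same properties of the Nemytskii operator. The following examples satisfy (f2) and (f3) and are measurable in $x$ and continuous in $t$. They show that neither of the remaining requirements in (f1) can be dropped from \cite[Theorem 1.1]{DQ}. Only here do we use that $\lambda_1$ is an isolated eigenvalue \cite[Section 4]{DQ}.

\emph{Continuity in $\lambda$.} Let $f=-\min\{|t|,1\}|t|^{p-2}t$ for $\lambda=\lambda_1$, and $f=0$ otherwise. Testing with $u$ excludes non-trivial solutions at $\lambda_1$, and isolation excludes them for nearby $\lambda$. So $P$ is not a bifurcation point.

\emph{The local bound.} Let $sp>n$, so that the elements of $X$ are continuous on $\R^n$. Let $f=m(x)(|t|-1)_+(2-|t|)_+$, where $m$ is finite, measurable and not integrable on any ball. If $|u|>1$ somewhere, then $f(\cdot,u)$ is not locally integrable. So the non-trivial weak solutions are the eigenpairs with $|u|\le1$. A connected set of them with $P$ in its closure lies in $\{\lambda_1\}\times X$ and is bounded, and both of Rabinowitz's alternatives fail.
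\end{re}

\section{Existence of constant-sign solutions}\label{sec:app}

We follow the branch $\CC^+$ until it reaches $\lambda=\underline\lambda$, as in \cite{dPM,DQ}. Lemma \ref{lem:picone} supplies both of the necessary a priori bounds.

\begin{proof}[Proof of Theorem \ref{teo:app}]
The function $f(t)=g(t)-\underline\lambda|t|^{p-2}t$ satisfies (f1)--(f3), and $|f(t)|\le M|t|^{p-1}$ for some $M$. Let $\CC^+$ be given by Theorem \ref{teo:main}. Its projection $I$ on the $\lambda$-axis is an interval with $\lambda_1\in\overline I$. To find a positive solution of \eqref{eq:D}, it is enough to show that $\underline\lambda\in I$.

Suppose not. Then $I\subset(\underline\lambda,\infty)$. Every $(\lambda,u)\in\CC^+$ satisfies $Au\ge(\lambda-M)u^{p-1}$, so $\lambda\le\lambda_1+M$ by Lemma \ref{lem:picone}. Thus $I$ is bounded, and there are $(\mu_k,u_k)\in\CC^+$ with $\|u_k\|\to\infty$.

Put $v_k=u_k/\|u_k\|$. By the equation, $(Av_k)$ is bounded in $L^{p'}(\Omega)$, which is compactly embedded in $X^*$ by Theorem \ref{teo:emb} and duality. By Lemma \ref{lem:A}, along a subsequence $Av_k\to Av$ in $X^*$ and $v_k\to v$ in $X$, where $v\ge0$ and $\|v\|=1$.

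Choose $\overline\lambda>\lambda_1$ and $C>0$ such that $g(t)\ge\overline\lambda t^{p-1}-C$ for all $t\ge0$. Since $\mu_k>\underline\lambda$,
\[
Au_k=(\mu_k-\underline\lambda)u_k^{p-1}+g(u_k)\ge\overline\lambda u_k^{p-1}-C .
\]
Dividing by $\|u_k\|^{p-1}$ and letting $k\to\infty$ gives $Av\ge\overline\lambda v^{p-1}$, which contradicts Lemma \ref{lem:picone}. The same argument, applied to $-g(-t)$, yields a negative solution.
\end{proof}

\end{document}
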